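# Frequentist Validity of Linkage-Averaging for Population Size Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linkage-averaging estimates the size $N$ of a population by averaging capture-recapture posteriors over posterior draws of the linkage between lists. It is known to be a proper Bayesian procedure, which guarantees coverage only on average over a prior. We prove coverage at a fixed population, for any number of lists, with duplicates, and with no assumption on the form of the record errors. Suppose that the linkage model is correct, that its prior is flat on overlap tables, and that the table can be recovered to within $o(N^{3/4})$. Then credible intervals have asymptotically exact coverage for all but a vanishing fraction of population sizes. The result extends to every accuracy $o(N)$ under a curvature condition, which cannot be dropped beyond $N^{3/4}$. Coverage at every population size is false: in a three-list example it tends to zero on an exceptional set. Adding a random number of synthetic individuals before linking removes the exceptional set. The proofs do not require the linkage posterior to be normal.

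## 1. Introduction

The number of people killed in a conflict, missed by a census, or living with a disease is often estimated from the overlaps of several incomplete lists. When the lists carry no unique identifiers, the overlaps must be estimated too. Sadinle (2018) proposed *linkage-averaging* for this situation: draw partitions of the records from a Bayesian linkage model, compute a capture-recapture posterior for each draw, and average. Theorem 4.1 of that article shows that the average is the marginal posterior of the population size $N$ under a joint prior assembled from the two stages.

That theorem gives nominal coverage on average over the assembled prior. It holds for every prior on partitions, so it cannot distinguish the priors that work from those that do not. With the uniform prior on partitions, coverage at a fixed population can tend to zero (Section 5.1). Murray (2020) related the theorem to congeniality in multiple imputation (Meng, 1994). He asked whether inferences remain conservative when the linkage stage assumes less than the estimation stage.

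We show that they are in fact asymptotically exact, with $N$ and the inclusion probabilities held fixed, if the linkage prior is flat on overlap tables. There are three results.

1. Let the linkage posterior locate the table to within $s=o(N)$, and let the error in $N$ be of larger order than $s^2/N$. The second requirement is automatic when $s=o(N^{3/4})$. Then coverage is asymptotically exact at all but a vanishing fraction of population sizes (Theorem 4.3).
2. If the lists are first *salted* with a random number of synthetic individuals, the same holds at every population size (Theorem 4.4).
3. The exponent $3/4$ is sharp. Without salting the exceptional set cannot be removed, and in this generality our bound on its size can be improved only by logarithmic factors (Propositions 5.1 and 5.2).

We know of no published coverage guarantee for linkage-averaging. Johndrow, Lum and Dunson (2018) found by simulation that population size can be estimated well even when the linkage is poor. Fan, Wee and Yang (2026) describe the limiting posterior marginals of a matching between two point sets on the line. Pompe, Kasprzak and Jacob (2021) prove a Bernstein–von Mises theorem for two-stage posteriors with independent observations, a structure that unlinked records lack. Tancredi and Liseo (2011) and Tancredi, Steorts and Liseo (2020) model the two stages jointly.

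Our argument uses three older ideas. Flat-prior intervals are exact in location families (Pitman, 1939). Limits of localized experiments are translation invariant at almost every parameter value (Le Cam, 1973). A bounded monotone measure of information must be nearly constant over most short stretches, as in the pinning argument of Montanari (2008). A statement for almost every parameter is not enough here, because an unsaturated capture-recapture model is a null set of tables. Our main step is an inequality that gives approximate translation invariance near most points of *every* increasing line of tables.

Sections 2 and 3 describe the two stages. Section 4 proves the coverage results, and Section 5 gives the counterexamples.

## 2. Bayesian Partitioning Record Linkage Models

There are $K$ lists. Each listed individual has one of $d$ *types*. A type specifies how many records the individual places in each list, at least one in total. Without duplicates, the types can be the $2^K-1$ inclusion patterns. A type may also carry a latent attribute, such as a true stratum, in which case the clusters of the coreference partition $Z$ are labeled by type.

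The *table* $n\in\mathbb N^d$ counts the individuals of each type, and $n_+=\sum_t n_t$. We write $|\cdot|$ for the maximum norm and $\|\cdot\|$ for total variation distance.

Limits are taken as an index $M\to\infty$, with $M\le N\le 2M$. The lists and types are fixed, but the record model may depend on $M$ in any way. Constants $C$ depend on neither $M$ nor the record model.

### 2.1 Direct-Modeling and Comparison-Based Likelihoods

The data $X$ take values in a standard Borel space and determine the list sizes. Each list is in random order. Let $R_n^\phi$ be the law of $X$ given the table $n$ and the parameters $\phi$ of the record model. Let $\nu$ be the prior on $\phi$, and put $R_n=\int R_n^\phi\,\nu(d\phi)$.

**Condition 1.** Given the table, the data have law $R_n$. For each type $t$ there is a Markov kernel $T_t^\phi$, measurable in $\phi$, such that $R^\phi_{n+e_t}=R_n^\phi T_t^\phi$ for every $n$.

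The first sentence says that the linkage likelihood is correct. The second says that an individual can be added to the lists without knowing how the existing records are linked.

The second holds in every direct model in which individuals generate their records independently given $\phi$, as in Steorts, Hall and Fienberg (2016): simulate the new records and insert them at random positions. It also holds in the comparison model of Sadinle (2014): draw comparisons among the new records from the coreferent distribution, and all their other comparisons from the non-coreferent one. For $m\in\mathbb N^d$, we write $T_m^\phi$ for the kernel that adds $m_t$ individuals of each type $t$.

Condition 1 treats $\phi$ as drawn from $\nu$. If $\phi$ is known, nothing is averaged. The same is true of unknown weights on finitely many known error patterns, since the patterns can be made part of the type.

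### 2.2 Priors on Partitions

Given the table, the true partition is uniformly distributed. We use priors with the same structure: a table receives weight $\pi(n)>0$, which is shared equally among its partitions.

**Condition 2.** If $n$ and $n'$ give the same list sizes, then $|\log\pi(n')-\log\pi(n)|\le C|n'-n|/n_+$.

Constant $\pi$ qualifies. For lists without duplicates, so does the default prior of Aleshin-Guendel and Sadinle (2023). The uniform prior on partitions does not.

Put $\mu=\sum_n R_n$ and $p_n=dR_n/d\mu$, with $p_n=0$ if $n$ has a negative entry. The measure $\mu$ is $\sigma$-finite, because finitely many tables give the same list sizes. Since $\sum_n p_n=1$, the number $p_n(X)$ is the posterior probability of $n$ under constant $\pi$. In general that probability is proportional to $\pi(n)p_n(X)$.

## 3. Population Size Estimation

Each of the $N$ individuals independently has type $t$ with probability $\theta_t>0$, and is otherwise unlisted. The vector $\theta=(\theta_1,\dots,\theta_d)$ is fixed, with $\theta_+<1$. A capture-recapture model supplies a posterior $p_{\rm C}(\cdot\mid n)$ for the population size.

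**Condition 3.** There is a function $F$, homogeneous of degree one and twice continuously differentiable near $\theta$, with $F(\theta)=1$, such that the following holds. With $g=\nabla F(\theta)$ and $\sigma^2=\sum_t\theta_tg_t^2-1$,
$$
\sup_x\left|\sum_{N'\le x}p_{\rm C}(N'\mid n)-\Phi\Big(\frac{x-F(n)}{\sigma\sqrt N}\Big)\right|\to0
\qquad\text{whenever } N\to\infty,\ n/N\to\theta .
$$

Euler's identity gives $g\cdot\theta=1$, so $\sigma^2\ge1/\theta_+-1>0$. By the delta method, $(N-F(n))/(\sigma\sqrt N)$ is asymptotically standard normal for the true table. Thus Condition 3 says that the second stage would have the usual Bernstein–von Mises property if the linkage were known.

For example, take $p(N)\propto1/N$, a Dirichlet prior on the proportions of the observed cells, and an identifying assumption that makes $\theta_+$ a smooth function of these proportions. The proportions then have a Dirichlet posterior, and $N-n_+$ is conditionally negative binomial. The two contribute $\sum_t\theta_tg_t^2-1/\theta_+$ and $1/\theta_+-1$ to $\sigma^2$, and Condition 3 follows from the delta method. For an identified unsaturated log-linear model, $F$ is the conditional maximum likelihood estimator (Sanathanan, 1972), and the condition is the usual Laplace approximation.

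## 4. Linkage-Averaged Population Size Estimation

### 4.1 Calibration and Accuracy

Draw a table $n'$ from the linkage posterior, and then draw $N'$ from $p_{\rm C}(\cdot\mid n')$. The law of $N'$ given $X$ is the linkage-averaged posterior. Let $G$ be its distribution function, and let $U=G(N)$ be its value at the truth. Calibration means that $U$ is asymptotically uniform on $[0,1]$.

Fix a sequence $s$ with $\sqrt M\le s=o(M)$. We use two accuracy requirements:

- **(i)** $\Pr(|n'-n|>s)\to0$.
- **(ii)** $|N'-N|/(s^2/M)\to\infty$ in probability.

Requirement (i) concerns the counts only, and allows most individual links to be wrong. Requirement (ii) says that the error in $N$ dominates the effect of the curvature of $F$. **If $s=o(M^{3/4})$, then (i) implies (ii).** Indeed, $s^2/M=o(\sqrt M)$ in that case, and by Condition 3 an interval of length $o(\sqrt M)$ has vanishing probability under $p_{\rm C}(\cdot\mid n')$.

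Fix also integers $H=o(M)$ with $s\log^2(M/s)=o(H)$. Such integers exist for every $s=o(M)$. Let $\mathcal S=\{x\theta:M\le x\le2M\}$, and define
$$
\gamma=\sup\,E\,\big\|T_m^{\phi'}(X,\cdot)-T_m^{\phi}(X,\cdot)\big\| .
$$
Here $\phi\sim\nu$, $X\sim R_n^\phi$, and $\phi'$ is drawn from the posterior of $\phi$ given $X$ under constant $\pi$. The supremum is over $|m|\le H$ and tables $n$ within distance $2H$ of $\mathcal S$.

**Condition 4.** $\gamma=o(\log^{-5}M)$.

If $\phi$ is known, then $\gamma=0$. In a direct model, the total variation distance above is at most $\sqrt{dH}$ times the largest Hellinger distance between the laws of one individual's records under $\phi'$ and $\phi$. An expected Hellinger error of $o(H^{-1/2}\log^{-5}M)$ therefore suffices.

### 4.2 Stability of the Linkage Posterior

For a finite set $Q$ of tables, "under $Q$" means that $n$ is uniform on $Q$ and $X\sim R_n$. Under $Q$, define the random distribution
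$$
\Pi_Q(v)=p_{n+v}(X),\qquad v\in\mathbb Z^d .
$$
This is the posterior recentered at the truth. In a location family its law would not depend on $Q$. We show that this is nearly true here.

Let $Q$ be a lattice cube of side $\rho\le H$, within distance $2H$ of $\mathcal S$. Its translates $Q+\rho z$ tile $\mathbb Z^d$. The *coarse posterior* under $Q$ is
$$
P(z)=\sum_{n\in Q+\rho z}p_n(X).
$$
Tables compatible with the list sizes lie in $[0,CM]^d$. So $P$ is supported on a fixed set of at most $B=(CM/\rho)^d$ points. Write $\mathrm{Ent}$ for Shannon entropy, and put
$$
a(Q)=E\log\frac{1+\mathrm{Ent}\,P}{P(0)},\qquad \ell=1+\log B,\qquad \eta=C\Big(\gamma\log M+\frac1M\Big). \tag{4.1}
$$

**Lemma 4.1 (Adding individuals).** Assume Condition 1. Let $m\in\mathbb N^d$ with $|m|\le H$, and let $Q$ and $Q+m$ both be cubes as above. Then $0\le a(Q)\le2\ell$ and $a(Q+m)\ge a(Q)-\eta$. The coarse posteriors $P$ under $Q$ and $P'$ under $Q+m$ can be coupled so that
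$$
E\|P-P'\|\le3\gamma+\sqrt{\ell\,\{a(Q+m)-a(Q)+\eta\}} .
$$

**Proof.** Each $P(z)/P(0)$ is a likelihood ratio and has mean at most one. Hence $S=1/P(0)$ has $ES\le B$. Since $\mathrm{Ent}\,P\le\log B$, Jensen's inequality gives $0\le a(Q)\le2\ell$.

Draw $X'$ from $T_m^\phi(X,\cdot)$, using the true $\phi$. By Condition 1, $X'$ is distributed as the data under $Q+m$. Let $P'$ be its coarse posterior. Let $P^+$ be the posterior of $z$ given both $X$ and $X'$, and let $a^+$ be the expectation in (4.1) computed from $P^+$.

*Comparing $P^+$ with $P'$.* For each $z$,
$$
E\Big[\frac{P^+(z)}{P^+(0)}\,\Big|\,X'\Big]\le\frac{P'(z)}{P'(0)} .
$$
To see this, integrate over an event determined by $X'$ on which $P'(0)>0$. The left side gives at most the probability of the event when the original table is uniform on $Q+\rho z$. The right side gives its probability under $Q+m+\rho z$. By Condition 1 the former is at most the latter. In both, vectors with a negative entry carry no mass.

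Multiply by $1-\log P'(z)$ and sum over the $z$ with $P'(z)>0$. For the other $z$, $P^+(z)=0$ almost surely. We obtain
$$
E\Big[\frac{1+\mathrm{Ent}\,P^++\mathrm{KL}(P^+,P')}{P^+(0)}\,\Big|\,X'\Big]\le\frac{1+\mathrm{Ent}\,P'}{P'(0)} .
$$
Take logarithms and apply the inequalities of Jensen and Pinsker. Since $\log(1+2x)\ge x$ on $[0,1]$,
$$
a(Q+m)-a^+\ \ge\ E\log\Big(1+\frac{2\|P^+-P'\|^2}{\ell}\Big)\ \ge\ \frac{E\|P^+-P'\|^2}{\ell}. \tag{4.2}
$$

*Comparing $P^+$ with $P$.* If $\phi$ is known, then $P^+=P$ and we are done. In general, let $\Lambda_z$ be the average of $T_m^\phi(X,\cdot)$ over the posterior of $\phi$ given $X$ and $z$. Put $\bar\Lambda=\sum_zP(z)\Lambda_z$ and $k_z=d\Lambda_z/d\bar\Lambda$. Then $X'\sim\Lambda_0$ given $X$, and $P^+(z)=P(z)k_z(X')$.

Let $\gamma_X=\sum_zP(z)\|\Lambda_z-\Lambda_0\|$. By convexity, $E\gamma_X\le\gamma$ and $\|\bar\Lambda-\Lambda_0\|\le\gamma_X$. If $X'$ were drawn from $\bar\Lambda$, the conditional mean of $\|P^+-P\|$ would be $\sum_zP(z)\|\Lambda_z-\bar\Lambda\|\le2\gamma_X$. Therefore
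$$
E\|P^+-P\|\le3\gamma. \tag{4.3}
$$
Next,
$$
a(Q)-a^+\le E\log k_0(X')+E|\mathrm{Ent}\,P-\mathrm{Ent}\,P^+| .
$$
We have $k_0\le S$ and $x\log x\le(x-1)_+(1+\log S)$ for $0\le x\le S$. So the first term is at most $E[\gamma_X(1+\log S)]$. Using $\log S\le\log(BM)+S/(BM)$, this is at most $\gamma\{1+\log(BM)\}+1/M$.

For the second term put $t=\|P-P^+\|$. Fano's inequality, applied to a maximal coupling, gives
$$
|\mathrm{Ent}\,P-\mathrm{Ent}\,P^+|\le t\log B+t\log(e/t)\le t\log(BM)+1/M .
$$
By (4.3), it follows that $a^+\ge a(Q)-\eta$. Together with (4.2) and (4.3), this proves the lemma. ∎

For single tables, $\ell$ is of order $\log M$, which is too large when $s$ is close to $M$. We therefore apply the lemma to cubes of increasing size.

For distributions on $\mathbb Z^d$, let $D_r$ be the smallest probability, over couplings, that the two draws are more than $r$ apart. Gluing couplings gives $D_{r+r'}(\Pi,\Pi'')\le D_r(\Pi,\Pi')+D_{r'}(\Pi',\Pi'')$. Fix a power of two $w$ with
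$$
s=o(w),\qquad w\log^2(M/s)=o(H).
$$

**Proposition 4.2 (Approximate translation invariance).** Assume Condition 1. Let $\vartheta$ be a fixed vector with positive entries, and put $x_j=\lfloor x+j\vartheta\rfloor$. Suppose that $x_0,\dots,x_J$ lie within $H+1$ of $\mathcal S$, where $1\le J\le M$. Let $A_j(r)=x_j+\{-r/2,\dots,r/2-1\}^d$. There are numbers $\delta_j$ with
$$
\sum_{j=0}^J\delta_j^2\le C\big\{w\log^2(M/s)+\gamma J\log^4M\big\} \tag{4.4}
$$
and the following property. Whenever $|n-x_j|\le\min(w,M^{2/3})/4$, there is a coupling with
$$
E\,D_{4s^2/M}\big(\Pi_{\{n\}},\Pi_{A_j(w)}\big)\le\delta_j .
$$

**Proof.** *One change of scale.* Let $\rho<r$ be powers of two with $\sqrt M\le r\le w$. Let $Q_j$ be the cube of side $\rho$ with lowest corner $x_j$, and put $h=\lceil(r+1)/\min_t\vartheta_t\rceil$. Define
$$
\Delta_j=a(Q_{j+h})-a(Q_{j-h})+2\eta .
$$
Lemma 4.1 gives $\Delta_j\ge0$, and telescoping gives $\sum_j\Delta_j\le4h\ell+2(J+1)\eta$.

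Every cube $Q\subset A_j(r)$ of side $\rho$ lies coordinatewise between $Q_{j-h}$ and $Q_{j+h}$. Hence $a(Q)\le a(Q_{j+h})+\eta$. By the lemma again, the coarse posteriors under $Q$ and $Q_{j-h}$ can be coupled at expected distance at most $3\gamma+\sqrt{\ell\Delta_j}$. Those of any two such cubes $Q,Q'$ can thus be coupled at expected distance at most $\varepsilon_j=6\gamma+2\sqrt{\ell\Delta_j}$, where
$$
\sum_j\varepsilon_j^2\le C\big\{r\log^2(M/\rho)+\gamma J\log^2M\big\}. \tag{4.5}
$$
If $n\in Q$ and $n+v\in Q+\rho z$, then $|v-\rho z|\le\rho-1$. So $ED_{2(\rho-1)}(\Pi_Q,\Pi_{Q'})\le\varepsilon_j$. The cube $A_j(r)$ is a disjoint union of cubes $Q'$ of side $\rho$. Choosing one of them at random gives a coupling with
$$
ED_{2(\rho-1)}(\Pi_Q,\Pi_{A_j(r)})\le\varepsilon_j .
$$

*Chaining.* Let $\rho_1<\dots<\rho_I$ be the powers of two in $[M^{2/3},s^2/M]$, with $I=0$ if there are none. Put $\rho_0=1$ and $\rho_{I+1}=w$. Apply the preceding step along the chain
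$$
\{n\}\subset A_j(\rho_1)\subset\dots\subset A_j(\rho_{I+1}),
$$
and let $\delta_j$ be the sum of the resulting errors. The displacements add up to at most $4s^2/M$. By (4.5) and Minkowski's inequality,
$$
\Big(\sum_j\delta_j^2\Big)^{1/2}\le C\sum_{i=0}^I\sqrt{\rho_{i+1}}\,\log(M/\rho_i)+C\sqrt{\gamma J}\log^2M .
$$
If $I=0$, then $s^2/M<2M^{2/3}$, so $\log M\le C\log(M/s)$. If $I\ge1$, then $s\ge M^{5/6}$, and the term $i=0$ is $O(M^{1/3}\log M)=O(\sqrt w)$. The other terms sum to $O(\sqrt w\log(M/\rho_I))$ by geometric growth, and $\rho_I>s^2/(2M)$. In both cases the sum is $O(\sqrt w\log(M/s))$, which proves (4.4). ∎

### 4.3 Frequentist Justification of Linkage-Averaging

**Theorem 4.3 (Frequentist validity of the linkage-averaged posterior).** Assume Conditions 1–4. There is a set $\mathcal E_M$ of at most
$$
H+\gamma M\log^5M=o(M)
$$
integers with the following property. Along any sequence $N\in[M,2M]\setminus\mathcal E_M$ for which (i) and (ii) hold, $U$ converges in law to the uniform distribution. In particular, for $0<\alpha<\alpha'<1$, the interval between the $\alpha$ and $\alpha'$ quantiles of the linkage-averaged posterior contains $N$ with probability tending to $\alpha'-\alpha$. The set $\mathcal E_M$ depends neither on $\pi$ nor on the capture-recapture model.

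**Proof.** Apply Proposition 4.2 with $x=M\theta$, $\vartheta=\theta$, $J=M$ and $j=N-M$. The right side of (4.4) equals $\epsilon^2(H+\gamma M\log^5M)$ for some $\epsilon\to0$. Let $\mathcal E_M=\{N:\delta_{N-M}>\epsilon\}$, which has the stated size. Take $N\notin\mathcal E_M$ and write $A=A_j(w)$.

*Removing the prior.* Let $n$ be the true table and $\Pi(v)=p_{n+v}(X)$. The law of $n'-n$ given $(n,X)$ is $\Pi$ reweighted by $\pi(n+v)/\pi(n)$. By Condition 2, these weights lie in $[1/C,C]$, and they are $1+O_P(s/M)$ uniformly for $|v|\le s$. By (i), $E\Pi(|v|>s)\to0$, and the two laws merge in total variation.

*Removing the dependence on $n$.* We have $n-x_j=O_P(\sqrt M)$, so Proposition 4.2 applies to $n$ with probability tending to one. Use its coupling conditionally on $n$, and an independent coupling when it does not apply. This produces a random distribution $\Pi^*$ whose conditional law given $n$ is always that of $\Pi_A$. Hence **$\Pi^*$ is independent of $n$**, and
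$$
ED_{4s^2/M}(\Pi,\Pi^*)\to0,\qquad E\Pi^*(|v|>2s)\to0. \tag{4.6}
$$

*Linearizing the second stage.* Put $W=N-F(n)$ and
$$
u(\Pi,y)=\sum_v\Pi(v)\,\Phi\Big(\frac{y-g\cdot v}{\sigma\sqrt N}\Big).
$$
By (ii), we can choose $\tau$ with $s^2/M=o(\tau)$ and $\Pr(|N'-N|\le\tau)\to0$. Homogeneity gives $\nabla F(N\theta+y)=g+O(|y|/M)$ for $y=o(M)$. Thus
$$
F(n+v)=F(n)+g\cdot v+O_P(s^2/M)
$$
uniformly for $|v|\le s$. Condition 3 and (4.6) now give
$$
G(N-\tau)-o_P(1)\le u(\Pi^*,W)\le G(N+\tau)+o_P(1).
$$
The difference $G(N+\tau)-G(N-\tau)$ tends to zero in mean, so $U=u(\Pi^*,W)+o_P(1)$.

Let $\psi$ be a Lipschitz function on $[0,1]$ with $|\psi|\le1$ and $\int\psi=0$. Let $\zeta\sim\mathcal N(0,\sigma^2N)$ be independent of everything else. The variable $W/(\sigma\sqrt N)$ is asymptotically standard normal and independent of $\Pi^*$. Also, $u$ is uniformly Lipschitz in $y/(\sigma\sqrt N)$. Therefore
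$$
E\psi(U)=E\psi(u(\Pi_A,\zeta))+o(1).
$$

*Localizing the Bayesian identity.* Fix a data value $X$. If a table $k$ is drawn from $p_\cdot(X)$, then $u(p_{k+\cdot}(X),\zeta)$ is the distribution function of $g\cdot k+\zeta$ evaluated at that variable. It is therefore exactly uniform. This is the calibration implied by Sadinle's theorem, for the linearized second stage.

Writing $\psi_k(X)=E_\zeta\psi(u(p_{k+\cdot}(X),\zeta))$, we get $\sum_kp_k\psi_k=0$. With $p_A=\sum_{k\in A}p_k$, it follows that
$$
\Big|\sum_{k\in A}p_k\psi_k\Big|\le\min(p_A,1-p_A)\le2p_A(1-p_A).
$$
Integrate against $\mu$ and divide by $w^d$. The right side becomes twice the probability, under $A$, that a posterior draw falls outside $A$. Only a fraction $Cs/w$ of $A$ lies within $2s$ of its complement, so
$$
|E\psi(u(\Pi_A,\zeta))|\le2E\Pi_A(|v|>2s)+Cs/w. \tag{4.7}
$$
This tends to zero by (4.6). Hence $U$ is asymptotically uniform. The statement about quantiles follows, since (ii) makes the posterior mass at $N$ negligible. ∎

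### 4.4 Validity at Every Population Size

Proposition 4.2 applies to any increasing line, so the analyst can move to a random point of one. Draw $j$ uniformly from $\{0,\dots,H\}$, put $m=(j,\dots,j)$, and draw $\phi'$ as in Section 4.1. Apply $T_m^{\phi'}$ to the data, which adds $j$ synthetic individuals of each type.

Link the enlarged lists without using the knowledge of which records are synthetic. Subtract $m$ from each sampled table, replacing negative entries by zero, and pass the result $n'$ to the second stage. We call this *salted* linkage-averaging. The salt is a vanishing fraction of the lists. Robach, Hof and van de Wiel (2025) add synthetic records for a different purpose, to estimate the proportion of false links.

**Theorem 4.4 (Validity of salted linkage-averaging).** Assume Conditions 1–4. The conclusions of Theorem 4.3 hold for the salted procedure along every sequence $N\in[M,2M]$ for which that procedure satisfies (i) and (ii). There is no exceptional set.

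**Proof.** Replacing $\phi'$ by $\phi$ changes the joint law of $n$, $j$ and the enlarged lists by at most $\gamma+o(1)$. We may therefore assume that the enlarged lists $X'$ have law $R_{n+m}$ given $(n,j)$. Apply Proposition 4.2 with $x=N\theta$, $\vartheta=(1,\dots,1)$ and $J=H$. Then
$$
E\delta_j^2\le C\{w\log^2(M/s)/H+\gamma\log^4M\}\to0 .
$$
The index $j$ is independent of $n$, and $n+m-x_j=O_P(\sqrt M)$. Repeat the proof of Theorem 4.3 with $\Pi(v)=p_{n+m+v}(X')$, constructing $\Pi^*$ conditionally on $(n,j)$. The pair $(j,\Pi^*)$ is independent of $n$, and (4.6) holds. Inequality (4.7) holds for each $j$, and we average it over $j$. ∎

### 4.5 Checking the Accuracy Requirements

It is enough that *some* method estimates the table well. The argument goes back to Schwartz (1965).

**Corollary 4.5.** Assume Conditions 1–3 with $\phi$ known. Suppose that an estimator $\hat n$ satisfies $R_n(|\hat n-n|>s/2)=o(M^{-d})$ uniformly over $|n|\le CM$, for every $C$. Then (i) holds for every $N$, with or without salting. If also $s=o(M^{3/4})$, linkage-averaging is asymptotically calibrated outside a set of $O(s\log^3M)$ population sizes, and the salted procedure is asymptotically calibrated at all of them.

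**Proof.** Condition on the table $n$ of the lists being linked. Using Condition 2 and $p_n\le1$,
$$
\Pr(|n'-n|>s)\le R_n(|\hat n-n|>s/2)+C\sum_kR_k(|\hat n-k|>s/2).
$$
The sum is over the $O(M^d)$ tables with the same list sizes, so the bound tends to zero. Now apply the two theorems with $H=\lceil s\log^3M\rceil$. ∎

As an illustration, take $K$ lists without duplicates and a field with $M$ equally likely values. Each record shows its owner's value with known probability $p\in(0,1)$, and otherwise shows an independent uniform value. A positive fraction of the links then cannot be recovered from this field.

For a set $S$ of lists, let $n_S$ count the individuals appearing in all of them. Let $Y_S$ count the tuples of agreeing records with one record from each list in $S$. Grouping the records of a tuple by owner gives
$$
EY_S/M=\sum_{\mathcal P}\prod_{S'\in\mathcal P}\big(c_{S'}n_{S'}/M\big)+O(1/M).
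$$
Here $\mathcal P$ runs over the partitions of $S$, and $c_{S'}$ is $1$ for a single list and $p^{\#S'}$ otherwise. This triangular system has a polynomial inverse, and the $n_S$ determine the table.

Outside an event of superpolynomially small probability, no value occurs more than $\log M$ times in a list. After truncating the counts at that level, McDiarmid's inequality gives $|Y_S-EY_S|\le\sqrt M\log^KM$ outside another such event. So Corollary 4.5 applies with $s=\sqrt M\log^{K+1}M$, whatever other correctly modeled fields the records contain.

## 5. Examples in Which Linkage-Averaging Fails

All record models in this section are direct, have known parameters, and have no duplicates.

### 5.1 The Uniform Prior on Partitions

Take two independent lists. With probability $1/2$ an individual writes a unique identifier on all of its records, and otherwise leaves them blank. Doubling the table of the identified individuals shows that Corollary 4.5 applies with $s=\sqrt M\log M$.

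Now use the uniform prior on matchings instead. If the lists contain $b_1$ and $b_2$ blank records, the posterior of the number $k$ of links among them is proportional to $2^k\binom{b_1}{k}\binom{b_2}{k}k!$. Consecutive weights have ratio $2(b_1-k)(b_2-k)/(k+1)$, which exceeds $2$ until $k=\min(b_1,b_2)-O(\sqrt M)$.

The overlap is thus overestimated by $N\min(\theta_{10},\theta_{01})/2+o_P(M)$. The two-list estimate, which is the product of the list sizes divided by the overlap, is too small by a constant factor. The procedure is a proper Bayesian one, but its coverage tends to zero.

### 5.2 Curvature

Take three independent lists with inclusion probabilities $q_1,q_2,q_3\in(0,1)$, and constant $\pi$. Use the second stage of Section 3 with no three-way interaction, so that
$$
F(n)=n_++\frac{n_{111}n_{100}n_{010}n_{001}}{n_{110}n_{101}n_{011}} .
$$
Put $\xi=e_{110}+e_{001}-e_{101}-e_{010}$. Differentiation shows that $g\cdot\xi=0$ exactly when $q_2=q_3$. If $q_1=q_2=q_3\ne1/2$, the second derivative of $F$ at $\theta$ along $\xi$ is $2\theta_{000}(\theta_{110}^{-2}-\theta_{010}^{-2})\neq0$.

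Let individuals with pattern $100$, $011$ or $111$ write their pattern on their last record. Together with the list sizes, this determines the table up to a multiple of $\xi$. We write $n'=n+j'\xi$ and $k=n_{110}$. Each individual with pattern $110$ also flags its record in list 2 with probability $\lambda=M/s_0^2$, where $s_0$ is chosen below. The number of flags is $f\sim\mathrm{Bin}(k,\lambda)$.

Condition on the true table and put $L(j)=p_{n+j\xi}(X)/p_n(X)$. We use two facts. First, for $k$ of order $M$,
$$
\|\mathrm{Bin}(k,\lambda)-\mathrm{Bin}(k+j,\lambda)\|\le Cj/s_0, \tag{5.1}
$$
because each extra trial costs $\lambda$ times the largest binomial probability. Second, $E(1-L(j))_+=\|R_n-R_{n+j\xi}\|$. If this tends to zero uniformly for $0\le j\le y'$, Markov's inequality gives
$$
\Pr\Big(\sum_jL(j)\ge y'/2\Big)\to1. \tag{5.2}
$$

**Proposition 5.1 (The exponent $3/4$ is sharp).** Let $q_1=q_2=q_3\ne1/2$ and $M^{3/4}\ll s\ll M$. There is a record model such that, for every $N\in[M,2M]$, (i) holds and $U$ tends in probability to $0$ or to $1$.

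**Proof.** Choose $M^{3/4}\ll y\ll y'\ll s_0\ll s$, and let the records contain nothing else. The posterior of $k+1$ is the law of the number of trials needed for $f+1$ successes, restricted to the feasible range. Its unrestricted mean is $k+O_P(s_0)$ and its standard deviation is $O_P(s_0)$. Thus $j'=O_P(s_0)$, which gives (i).

By (5.1), statement (5.2) holds. Since $E\sum_{|j|\le y}L(j)\le2y+1$, we have $|j'|>y$ with probability tending to one. Taylor's formula gives, for a constant $c_0\ne0$,
$$
N'-N=(c_0+o_P(1))\,j'^2/N+j'\,O_P(M^{-1/2})+O_P(\sqrt M).
$$
The first term dominates. So $N'-N$ has the sign of $c_0$ with probability tending to one. ∎

### 5.3 Exceptional Population Sizes

We now add a field whose information disappears abruptly as the population grows.

**Proposition 5.2 (The exceptional set is necessary).** Let $q_2\ne q_3$ and $s=M^{0.98}\log M$. There is a record model, and an interval of order $s/\log^2M$ values of $N$ in $[M,2M]$, for which (i) and (ii) hold and $U$ tends in probability to $0$ or to $1$.

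**Proof.** *Code words.* Put $s_0=M^{0.98}$ and $b=\lfloor M^{1/20}\rfloor$. Choose $c=O(b\log M)$ with
$$
b\binom{b^3}{b}\le2^c<2b\binom{b^3}{b}.
$$
We need $b^3$ code words in $\mathbb F_2^c$ such that the sum of more than $b$ independent draws from them is within $O(b^{-1/2})$ of uniform.

Choose the code words at random, as in the leftover hash lemma (Impagliazzo, Levin and Luby, 1989). Distinct subsets have equal sums with probability $2^{-c}$. So the sum of a random subset of size $b+1$ has expected $\chi^2$ distance from uniform at most $2^c/\binom{b^3}{b+1}=O(1/b)$. Fix a choice attaining this bound. Repetitions among $b+1$ draws have probability $O(1/b)$, and further summands cannot increase the distance from uniform.

In contrast, the set $\mathcal D$ of sums of at most $b$ code words has at most $2\binom{b^3}{b}\le2^{c+1}/b$ elements.

*Records.* Let $V$ contain the unit vectors and every string obtained from a code word by zeroing the coordinates after the $i$th, for $0\le i\le c$. Then $\#V=O(b^3c)$. Let $\mathcal G$ be the set of triples in $V^3$ that sum to zero. Put $N_0=\lceil3M/2\rceil$, $k_0=N_0\theta_{110}$ and $\beta=b/k_0$.

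Besides the marks of Section 5.2, each record carries a string, which is zero except in two cases:

- An individual with pattern $111$ writes a uniform element of $\mathcal G$, one string in each list.
- An individual with pattern $110$ writes a random code word in list 1 with probability $\beta$, independently of its flag.

The sum $\Sigma$ of all strings is observed. It is the sum of $\kappa\sim\mathrm{Bin}(k,\beta)$ random code words.

*The strings reveal only $\Sigma$.* Let $Y$ count each nonzero string in each list. Along the line $n+j\xi$, the data are equivalent to the independent pair $(f,Y)$. Write $Y=Y_0+\sum_{t\in\mathcal G}m_t\chi(t)$. Here $Y_0$ counts the code words, $m$ is multinomial with $n_{111}$ trials, and $\chi(t)$ is the count vector of the triple $t$.

For $(v,v',v'')\in\mathcal G$, the combination
$$
\chi(v,v',v'')-\chi(v',v',0)-\chi(v'',0,v'')
$$
adds $v$ to list 1, removes $v'$ and $v''$ from it, and changes nothing else. Using it, we can split each code word into unit vectors through its initial segments. Taking $v=0$, we can cancel equal pairs. Thus $O(\kappa c)$ additions and removals of triples turn $Y_0$ into $Y(\Sigma)$, the count vector of the distinct unit vectors with sum $\Sigma$.

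Compensate each move with the zero triple, for which $\chi=0$. The move then shifts $m$ by a difference of two coordinate vectors. Given the total $l$ of those two coordinates, this shifts a $\mathrm{Bin}(l,1/2)$ variable by one, at a total variation cost of at most $(l+1)^{-1/2}$. The mean cost is at most $(\#\mathcal G/n_{111})^{1/2}=O(\#V/\sqrt M)$.

As $E\kappa=O(b)$, the law of $Y$ is within
$$
O(b^4c^2/\sqrt M)=O(M^{-1/5}\log^2M)
$$
of the law of $Y(\Sigma)+\sum_tm_t\chi(t)$. The latter depends on $k$ only through the law of $\Sigma$.

*The posterior is one-sided.* Put $y=s_0/\log M$ and $y'=s_0/\sqrt{\log M}$, and take $N\in[N_0+y/2,N_0+y]$. With probability tending to one, $k-k_0$ lies between $\theta_{110}y/3$ and $y$. This is of larger order than $\sqrt b/\beta\asymp M^{0.975}$.

Hence $\kappa>b$ with probability tending to one under each table $n+j\xi$ with $0\le j\le y'$, and $\Sigma$ is nearly uniform under all of them. Together with (5.1), this gives (5.2). It also gives $\Pr(\Sigma\in\mathcal D)\to0$.

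On the other hand, $\Sigma\notin\mathcal D$ requires $\kappa>b$. By Chebyshev's inequality,
$$
E\Big[\mathbf 1(\Sigma\notin\mathcal D)\sum_{j\le y}L(j)\Big]\le\sum_{k'\le k+y}\Pr\{\mathrm{Bin}(k',\beta)>b\}\le2y+O(\sqrt b/\beta)=O(y).
$$
Since $y=o(y')$, comparison with (5.2) shows that $j'>y$ with probability tending to one.

Finally, Bernstein's inequality for $f/\lambda$ and Corollary 4.5 give (i). Therefore
$$
N'-N=(g\cdot\xi+o_P(1))\,j'+O_P(\sqrt M).
$$
Because $g\cdot\xi\ne0$ and $y\gg s^2/M$, requirement (ii) holds. Moreover, $N'-N$ has the sign of $g\cdot\xi$ with probability tending to one. ∎

In this example Theorem 4.3 allows $O(s\log^3M)$ exceptional values, so its bound is attained up to logarithmic factors.

## 6. Conclusions

Bayesian propriety does not by itself make linkage-averaged intervals reliable. A linkage prior that is flat on tables does, at almost every population size, once the table is estimated accurately enough. Salting extends the guarantee to every population size. One linkage run still serves every capture-recapture model satisfying Condition 3, and only tables pass between the stages. Since types may include a true stratum, the results also cover stratifying variables recorded with error, a case left open by Sadinle (2018), provided that the stratified table satisfies (i) and (ii).

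The results have limits. The linkage likelihood must be correct, and the number of types is fixed. Unknown parameters that are not absorbed into the types are averaged over their prior. We do not claim Condition 3 for model averaging or for latent class models, and we prove nothing about the length of the intervals. In Proposition 5.2 the distribution of a record depends on its owner's inclusion pattern. We have not determined whether exceptional population sizes can occur without such dependence.

## References

Aleshin-Guendel, S. and Sadinle, M. (2023). Multifile partitioning for record linkage and duplicate detection. *J. Amer. Statist. Assoc.* **118** 1786–1795.

Fan, Z., Wee, T. L. H. and Yang, K. Y. (2026). Bayesian inference of planted matchings: Local posterior approximation and infinite-volume limit. arXiv:2603.08542.

Impagliazzo, R., Levin, L. A. and Luby, M. (1989). Pseudo-random generation from one-way functions. *Proc. 21st ACM Symposium on Theory of Computing* 12–24.

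Johndrow, J. E., Lum, K. and Dunson, D. B. (2018). Theoretical limits of microclustering for record linkage. *Biometrika* **105** 431–446.

Le Cam, L. (1973). Sur les contraintes imposées par les passages à la limite usuels en statistique. *Bull. Int. Statist. Inst.* **45**.

Meng, X.-L. (1994). Multiple-imputation inferences with uncongenial sources of input. *Statist. Sci.* **9** 538–558.

Montanari, A. (2008). Estimating random variables from random sparse observations. *Eur. Trans. Telecommun.* **19** 385–403.

Murray, J. S. (2020). Invited discussion of "A unified framework for de-duplication and population size estimation". arXiv:2009.00217.

Pitman, E. J. G. (1939). The estimation of the location and scale parameters of a continuous population of any given form. *Biometrika* **30** 391–421.

Pompe, E., Kasprzak, M. J. and Jacob, P. E. (2021). Asymptotics of cut distributions and robust modular inference using Posterior Bootstrap. arXiv:2110.11149.

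Robach, K., Hof, M. H. and van de Wiel, M. A. (2025). False discovery estimation in record linkage. arXiv:2503.20627.

Sadinle, M. (2014). Detecting duplicates in a homicide registry using a Bayesian partitioning approach. *Ann. Appl. Stat.* **8** 2404–2434.

Sadinle, M. (2018). Bayesian propagation of record linkage uncertainty into population size estimation of human rights violations. *Ann. Appl. Stat.* **12** 1013–1038. arXiv:1812.09590.

Sanathanan, L. (1972). Estimating the size of a multinomial population. *Ann. Math. Statist.* **43** 142–152.

Schwartz, L. (1965). On Bayes procedures. *Z. Wahrsch. Verw. Gebiete* **4** 10–26.

Steorts, R. C., Hall, R. and Fienberg, S. E. (2016). A Bayesian approach to graphical record linkage and deduplication. *J. Amer. Statist. Assoc.* **111** 1660–1672.

Tancredi, A. and Liseo, B. (2011). A hierarchical Bayesian approach to record linkage and population size problems. *Ann. Appl. Stat.* **5** 1553–1585.

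Tancredi, A., Steorts, R. and Liseo, B. (2020). A unified framework for de-duplication and population size estimation. *Bayesian Anal.* **15** 633–682.
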